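\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\newtheorem{theorem}{{\textsf{Theorem}}}[section]
\newtheorem{proposition}[theorem]{{\textsf{Proposition}}}
\newtheorem{corollary}[theorem]{{\textsf{Corollary}}}
\newtheorem{definition}[theorem]{{\textsf{Definition}}}
\newtheorem{remark}[theorem]{{\textsf{Remark}}}
\newtheorem{lemma}[theorem]{{\textsf{Lemma}}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Optimal bounds on $g_2$ for the characterization of normal 3-pseudomanifolds with one or two singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basak, Gupta and Sarkar described the normal $3$-pseudomanifolds $K$ with $g_2(K)\le g_2(\lk(v))+9$ that have one singularity, or two singularities one of which is an $\mathbb{RP}^2$-singularity. We remove the $\mathbb{RP}^2$ hypothesis by admitting suspensions of surfaces as building blocks. We also show that, if one handle addition is allowed, the constant $9$ can be raised to $16$ for one singularity and to $11$ for two. Both constants are optimal. For three singularities the description fails already with the constant $4$.
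\end{abstract}

\noindent{\small{\em MSC 2020\,:} Primary 05E45; Secondary 57Q05, 57Q15.}

\section{Introduction}

For a $3$-dimensional simplicial complex with $f_0$ vertices and $f_1$ edges, put $g_2=f_1-4f_0+10$. For a closed surface, $g_2=f_1-3f_0+6=6-3\chi$. Walkup \cite{Walkup} found two gaps in the least values of $g_2$ on closed $3$-manifolds. Below $10$ there is only the sphere, below $17$ there are in addition only the two $\mathbb S^2$-bundles over $\mathbb S^1$, and $\mathbb{RP}^3$ appears at $17$. See \cite{LSS} for later work on manifolds, and \cite{NN,Zheng,BG} for pseudomanifolds with very small $g_2$.

When singularities are present, the natural quantity is the difference $g_2(K)-g_2(\lk(v))$, which is non-negative by the work of Kalai \cite{Kalai} and Fogelsanger \cite{Fog}. Basak and Swartz \cite{BS} introduced vertex and edge foldings and settled the case where the difference is $0$ and there are at most two singularities. Some cases with three or four singularities were added in \cite{BGS4}. Basak, Gupta and Sarkar \cite{BGS} then proved a relative form of Walkup's first gap. They assume that the difference is at most $9$, and that $K$ has one singularity, or two of which one has link $\mathbb{RP}^2$. They conclude that $K$ is built from boundary complexes of $4$-simplices by connected sums, foldings and local moves. At $10$ a handle addition becomes necessary.

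Two questions remain. What happens for two arbitrary singularities, and where is the second gap? We answer both. Throughout, edge contractions and expansions are used only at edges with a non-singular end, so they preserve the PL type.

\begin{theorem}\label{main}
Let $v$ be a vertex of a normal $3$-pseudomanifold $K$. Assume that either
\begin{enumerate}[$(a)$]
\item $K$ has exactly one singularity and $g_2(K)\le g_2(\lk(v))+16$, or
\item $K$ has exactly two singularities and $g_2(K)\le g_2(\lk(v))+11$.
\end{enumerate}
Then $K$ is obtained from boundary complexes of $4$-simplices, together with one-vertex suspensions of surfaces in case $(b)$, by connected sums, vertex foldings, edge contractions, edge expansions and at most one handle addition. No handle addition is used if $g_2(K)\le g_2(\lk(v))+9$.

Neither $16$ nor $11$ can be increased, and with three singularities the conclusion can fail when $g_2(K)=g_2(\lk(v))+4$. This remains so if bistellar moves, edge foldings and any number of handle additions are allowed.
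\end{theorem}

The {\em exterior} of $K$ is the compact $3$-manifold left after deleting open regular neighborhoods of the singular vertices.

\begin{corollary}\label{top}
In case $(a)$, the exterior of $K$ is a handlebody, or the connected sum of a handlebody and an $\mathbb S^2$-bundle over $\mathbb S^1$. In case $(b)$, it is obtained from $F\times[-1,1]$ by attaching $1$-handles to $F\times\{1\}$ and $1$-handles to $F\times\{-1\}$, where $F$ is a closed surface with at most two components. If $g_2(K)\le g_2(\lk(v))+9$, then there is no bundle summand in $(a)$, and $F$ is connected in $(b)$.
\end{corollary}

Nothing here is assumed to be orientable. The suspension of $\mathbb{RP}^2$ arises from a stacked sphere by an edge folding \cite{BS}, so these statements contain the characterization in \cite{BGS}.

As in \cite{Walkup,BGS}, we study a complex that admits no reduction of $g_2$, but we make two changes. First, the edge between the two singular vertices may have a disconnected link, which allows us to cut along every missing tetrahedron. Second, we do not distribute weights over all vertices. We count edges in a few vertex stars, mostly the three stars of a single missing triangle.

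\section{Preliminaries}

All complexes are finite and simplicial, and all homeomorphisms are PL. A {\em normal $3$-pseudomanifold} is a connected complex whose vertex links are closed connected surfaces. A vertex is {\em singular} if its link is not a sphere. We write $N(v)$ for the set of neighbors of $v$, $d(uv)$ for the number of vertices of $\lk(uv)$, and $K-v$ for the subcomplex of faces avoiding $v$. Stars are closed. A simplex is {\em missing} if it is not in $K$ but its boundary is. We often identify a cycle or a surface with its vertex set. For any complex $H$, put
$$\varphi(H)=f_1(H)-4f_0(H).$$

Let $uv$ be an edge such that $\lk(v)$ is a sphere and $\lk(u)\cap\lk(v)=\lk(uv)$. The {\em edge contraction} at $uv$ replaces the ball $\st(v)$ by the ball $u\star(\lk(v)-u)$, and lowers $\varphi$ by $d(uv)-3$. Its inverse, an {\em edge expansion}, splits a vertex along a cycle $C$ that bounds a disc in its link, and raises $\varphi$ by $|C|-3$. Subdividing an edge with link $C$ is a special case. A {\em bistellar $2$-move} replaces $uv\star\partial(abc)$ by $\partial(uv)\star abc$ when $abc\notin K$, and lowers $\varphi$ by $1$.

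Suppose that we identify two facets, in such a way that no other faces become identified, and delete the resulting facet. This is a {\em connected sum} if the facets lie in different complexes. Within one complex it is a {\em handle addition}, a {\em vertex folding} or an {\em edge folding}, according as the facets are disjoint, share a vertex or share an edge; shared vertices are kept fixed (see \cite{BS}). In Theorem \ref{main} all intermediate complexes are normal. For a vertex $v$ of a surface $F$ and a new vertex $u$, the {\em one-vertex suspension} $(u\star F)\cup(v\star(F-v))$ triangulates the suspension of $F$.

\begin{proposition}[Walkup \cite{Walkup}]\label{walkup}
A closed connected triangulated $3$-manifold with $g_2\le16$ is $\mathbb S^3$ or an $\mathbb S^2$-bundle over $\mathbb S^1$. There is a triangulation of $\mathbb{RP}^3$ with $g_2=17$.
\end{proposition}

Betti numbers are taken over $\mathbb Z/2$. The next statement is \cite[Theorem 1.3]{MN} applied to $K-v$.

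\begin{proposition}[Murai and Novik]\label{mn}
For each vertex $v$ of a normal $3$-pseudomanifold $K$, we have $g_2(K)\ge g_2(\lk(v))+10\,b_1(K)$.
\end{proposition}

\begin{proposition}[Alexander \cite{Alex}]\label{alex}
Any two PL homeomorphic complexes are related by edge subdivisions and their inverses.
\end{proposition}

A triangulated $2$-sphere is {\em flag} if it has more than four vertices and each of its $3$-cycles bounds a triangle. Its vertex links are then induced cycles of length at least $4$. Since the faces of a maximal planar graph are bounded by $3$-cycles, we also have:
\begin{enumerate}
\item[(F)] a subgraph of a flag sphere with $n\ge4$ vertices and $3n-6$ edges is the whole graph.
\end{enumerate}

\begin{lemma}\label{planar}
Let a simple graph be drawn in a surface $S$, with $b\ge0$ vertices on $\partial S$ and $n\ge1$ further vertices. Suppose that each edge has an end among the latter. Then there are at most $3n+b-3$ edges if $S$ is a disc, and at most $3n+b$ edges if $S$ is an annulus.
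\end{lemma}
\begin{proof}
Join consecutive vertices among the $b$ along $\partial S$, and apply Euler's formula.
\end{proof}

\section{Marked complexes and their reductions}

\begin{definition}{\rm
A {\em marked complex} is a pure, strongly connected $3$-dimensional complex $K$ in which each triangle lies in exactly two facets, together with at most two {\em marked} vertices, called $t$ and $s$. Either may be absent. The link of every unmarked vertex must be a $2$-sphere. The {\em excess} of $K$ is
$$e(K)=\varphi(K)-\varphi(\st(t))=\varphi(K)+3\chi(\lk(t))+4$$
if $t\in K$, and $e(K)=\varphi(K)+10$ otherwise.}
\end{definition}

If $K$ is normal and $t\in K$, then $e(K)=g_2(K)-g_2(\lk(t))$. In general $R_+=\lk(t)-s$ and $R_-=\lk(s)-t$ are compact surfaces, possibly empty or disconnected. Their common boundary is $\lk(ts)$, whose components we call {\em sutures}.

The following is a counting version of Kalai's rigidity argument \cite{Kalai}.

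\begin{lemma}\label{count}
If a subcomplex $H$ of a marked complex $K$ contains a facet, then $\varphi(H)\le\varphi(K)$. In particular, $e(K)\ge0$.
\end{lemma}
\begin{proof}
We show by induction that a vertex set $U$ which avoids some facet meets at least $4|U|$ edges. If $U\ne\emptyset$, then a facet avoiding $U$ shares a triangle with a facet meeting $U$. Let $v$ be an unmarked vertex of this triangle, and let $U'=U\cap\lk(v)\neq\emptyset$. The sphere $\lk(v)$ has at least three vertices outside $U'$, so at least $3|U'|$ of its edges meet $U'$. Thus at least $4|U'|$ edges of $\st(v)$ meet $U'$. None of them meets $U\setminus U'$, to which the induction hypothesis applies.
\end{proof}

Let $X(K)$ be the set of points of $|K|$ whose barycentric coordinates at the marked vertices have sum at most $1/2$. This is a compact connected $3$-manifold. Its boundary consists of a copy $\partial_+$ of $R_+$, a copy $\partial_-$ of $R_-$, and one annulus for each suture. Apart from orientations, it is a sutured manifold in the sense of Gabai \cite{Gabai}. A homeomorphism that preserves $t$, $s$ and the edge $ts$ preserves $X(K)$ with this structure.

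\begin{definition}{\rm
Start with a disjoint union of $3$-spheres, balls whose boundary lies wholly in $\partial_+$ or wholly in $\partial_-$, and a product $F\times[-1,1]$ with $\partial_\pm=F\times\{\pm1\}$, where $F$ is a compact surface, possibly empty or disconnected. Attach $1$-handles, each with both feet in $\partial_+$ or both feet in $\partial_-$. Then perform {\em tubings}, that is, delete two open balls from the interior and identify their boundaries. We call the resulting manifolds {\em standard}, and we call $K$ standard if $X(K)$ is.}
\end{definition}

Further $1$-handles of this kind and further tubings preserve standardness. So does attaching $P\times[-1,1]$ along the annuli, where $P$ is a band attached to $\partial F$ or a disc capping a component of $\partial F$, because this only changes $F$. Our main task is to prove the following.

\begin{theorem}\label{core}
A marked complex $K$ is standard if $e(K)\le11$, or if $s\notin K$ and $e(K)\le16$.
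\end{theorem}

Suppose not. Until the end of Section \ref{two}, {\em $K$ denotes a minimal counterexample}. We choose it without $s$ if possible. Subject to this, we minimize, in order, $e(K)$, $b_1(X(K))$, the number of facets, and the total number of components of $R_+$ and $R_-$. Parts $(ii)$--$(iv)$ of the next lemma adapt \cite[Section 10]{Walkup} and \cite[Section 3]{BGS}.

\begin{lemma}\label{reduced}
\begin{enumerate}[$(i)$]
\item No component of $R_\pm$ is a disc or a sphere, and $t\in K$.
\item The link of every unmarked vertex is flag.
\item Every edge with two unmarked ends, and every edge $sz$ with $z$ on a suture, lies in a missing triangle.
\item If an edge of $\lk(u)\cap\lk(v)$ has an unmarked end in $\lk(uv)$, then it lies in $\lk(uv)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ If a component of $R_\pm$ is a disc or a sphere, give the corresponding part of the star of $t$ or $s$ an unmarked apex of its own. If the component is all of $R_+$ or all of $R_-$, this only removes a mark and does not change $e$. Otherwise $\varphi$ drops by at least $3$ and $\chi(\lk(t))$ grows by at most $1$. In both cases $b_1(X)$ and the number of facets are unchanged, so the new complex $K'$ is standard by minimality. Now $X(K)$ is the boundary connected sum of $X(K')$ with a product $\mathbb D^2\times[-1,1]$, or the connected sum of $X(K')$ with a ball. Hence $K$ is standard, a contradiction.

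Suppose $t\notin K$. Then $s\in K$ by Proposition \ref{walkup}, so $e(K)\le11$. If $\lk(s)$ has $r$ components, splitting $s$ into $r$ vertices gives a normal pseudomanifold with $g_2=e(K)-4(r-1)\ge0$. So $r\le3$ and $\chi(\lk(s))\le3$. Renaming $s$ as $t$ gives a counterexample without $s$ and with excess at most $14$, contrary to minimality.

$(ii)$ Let $\tau$ be a missing tetrahedron. After the simplex spanned by its marked vertices is removed, $|\partial\tau|$ is a sphere or an open disc in a $3$-manifold, and so is two-sided. Cut along it, doubling each face of $\partial\tau$ that has an unmarked vertex, and insert two copies of $\tau$. We get one marked complex $K'$, or two marked complexes $K_1,K_2$ that meet at most in $t$, $s$ and $ts$. The manifold $X(K)$ is recovered by a tubing, a $1$-handle or a band, according as $\tau$ has $0$, $1$ or $2$ marked vertices. So it suffices to show that the new complexes are standard.

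Let $w$ be the number of edges outside $\st(t)$ minus four times the number of unmarked vertices outside $\st(t)$. With brackets denoting indicators,
$$e(K)=w(K)-4\,[s\in K\setminus\st(t)]+10\,[t\notin K].$$
The cut does not change $w$ if $t\in\tau$. If $t\notin\tau$, it lowers $w$ by $6$ when $s\in\tau$ and by $10$ otherwise.

Suppose that there is one piece. Either $e$ drops, or $t\in\tau$, in which case $e$ is unchanged and $b_1(X)$ drops because we cut along a non-separating disc. So $K'$ is standard.

Suppose that there are two pieces. Then $w$ is additive over them. If $t\notin K_2$, the new term $10$ is offset either by the drop of $10$, or, when $s\in\tau$, by the drop of $6$ and the new term $-4$ for $K_2$. Hence $e(K_1)+e(K_2)\le e(K)$ in all cases, and $e(K_i)\le e(K)$ by Lemma \ref{count}. Also $b_1(X(K_i))\le b_1(X(K))$, and $K_i$ has fewer facets than $K$. So both pieces are standard.

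Thus $K$ has no missing tetrahedron. The boundary of a $4$-simplex is standard, so no unmarked vertex has only four neighbors. If $abc$ is a missing triangle of the link of an unmarked vertex $v$, then $abc\notin K$. Splitting $v$ along $\partial(abc)$ and applying a bistellar $2$-move lowers $e$ and preserves $X(K)$, which is impossible.

$(iii)$ Otherwise, by $(ii)$, the edge can be contracted. This lowers $e$ and preserves $X(K)$.

$(iv)$ If the edge is $ay$ with $a\in\lk(uv)$ unmarked, then $u,v,y$ form a $3$-cycle in the flag sphere $\lk(a)$. So $uvay\in K$.
\end{proof}

For a vertex $z\in R_+$ we use the notation
$$L=\lk(tz),\qquad \ell=d(tz),\qquad W=(N(t)\cap N(z))\setminus L,\qquad k=|W|.$$
Thus $W$ consists of the vertices $x$ for which $tzx$ is a missing triangle. The next lemma extends \cite[Lemma 11.1]{Walkup}.

\begin{lemma}\label{menger}
The set $W$ contains an unmarked vertex. If $s\notin W$, then the following hold.
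\begin{enumerate}[$(i)$]
\item $\sum_{x\in W}(d(tx)-3)\ge\ell-3$ and $\sum_{x\in W}(d(zx)-3)\ge\ell-3$.
\item If $W$ induces a connected subgraph of $\lk(z)$, then $W$ has at least $\ell$ neighbors in $\lk(z)$ outside $W$. In particular, $\sum_{x\in W}d(zx)$ is at least $\ell+4$ if $W$ spans an edge of $\lk(z)$, and at least $\ell+9$ if it spans a triangle.
\item If $W$ spans a triangle of $\lk(t)$, then $\sum_{x\in W}d(tx)\ge13$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $W\subseteq\{s\}$. By Lemma \ref{reduced}, the only edges of $\lk(t)\cap\lk(z)$ are those of $L$. Replacing $\st(z)$ by $t\star(\lk(z)-t)$ therefore gives a marked complex $K'$. The excess drops by $\ell-3$ if $W=\emptyset$, and by $\ell+1$ if $W=\{s\}$. If $s$ is an interior vertex of the disc $\lk(z)-t$, then $K'$ has a new suture, and capping it gives $X(K)$. Otherwise $X(K')\cong X(K)$. In both cases $K$ is standard, a contradiction.

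By the same argument, edge expansions that keep $L$ induced in $\lk(z)$ and make $W$ empty must raise $\varphi$ by at least $\ell-3$. For $(i)$, subdivide all the edges $tx$ with $x\in W$, or all the edges $zx$ with $x\in W$. For $(ii)$, the neighbors of $W$ contain a cycle separating $W$ from $t$ in $\lk(z)$, and we split $z$ along it. For $(iii)$, if all three degrees are $4$, then the triangles of $\lk(t)$ that meet $W$ form a disc bounded by a $3$-cycle and avoiding $z$. Splitting this disc off $t$ makes $W$ empty without changing $\varphi$.
\end{proof}

For each component $R$ of $R_+$, Euler's formula gives
\begin{equation}\label{euler}
\sum_{z\in R\setminus\partial R}(6-d(tz))+\sum_{z\in\partial R}(5-d(tz))=6\chi(R).
\end{equation}
Hence, by Lemma \ref{reduced}$(i)$, {\em either some $z\in R_+$ has $\ell\ge6$, or every $z\in R_+$ has $\ell=5$}. In the second case each closed component of $R_+$ is the $6$-vertex $\mathbb{RP}^2$.

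\section{Lower bounds from the stars of a missing triangle}

Let $x$ be an unmarked vertex of a subcomplex $H\supseteq\st(t)$. Call a vertex or edge of $\lk(x)$ {\em old} if it lies in $H$. Let $G$ be the graph of old vertices and edges, and let $Y$ be the set of old vertices $y$ with $xy\notin H$. Since $\lk(x)$ is a sphere,
\begin{equation}\label{inc}
\varphi(H\cup\st(x))-\varphi(H)=|Y|+\big(3f_0(G)-6-f_1(G)\big).
\end{equation}
Below, $G$ always has at least three vertices, so the last term is non-negative.

Fix $z\in R_+$. By Lemma \ref{reduced}$(iv)$, the edges of $\lk(t)\cap\lk(z)$ outside $L$ form a graph $\Lambda$ on the vertex set $W\cup(L\cap\{s\})$. Let $m$ be the degree of $s$ in $\Lambda$ if $s\in L$, and let $m=0$ otherwise. By \eqref{inc}, adding $\st(z)$ to $\st(t)$ raises $\varphi$ by
\begin{equation}\label{dz}
\delta_z=\ell-3+4k-f_1(\Lambda).
\end{equation}

Now take an unmarked $x\in W$ and $H=\st(t)\cup\st(z)$. The vertices $t$ and $z$ are non-adjacent in $\lk(x)$. Put
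$$C_t=\lk(tx),\quad C_z=\lk(zx),\quad d_t=|C_t|,\quad d_z=|C_z|,\quad \sigma=d_t+d_z.$$
Let $J$ be the set of common vertices of the two cycles, let $j=|J|$, and let $j'$ be the number of their common edges. Then $J$ is the neighborhood of $x$ in $\Lambda$, and by flagness $j'$ is the number of edges of $\Lambda$ within $J$.

Call an old edge {\em extra} if it is not in $(t\star C_t)\cup(z\star C_z)$. Let $\xi$ be the number of extra edges, and put $\lambda=\xi-4|Y|$. By \eqref{inc}, adding $\st(x)$ to $H$ raises $\varphi$ by
\begin{equation}\label{dx}
\delta_x=\sigma-3j+j'-\lambda .
\end{equation}
Lemma \ref{count} gives $e(K)\ge\Phi$, where $\Phi=\delta_z+\delta_x$. Lemma \ref{reduced} restricts the extra edges as follows.
\begin{enumerate}
\item[(E)] An extra edge in $\lk(t)$ has no unmarked end on $C_t$, and an extra edge in $\lk(z)$ has no unmarked end on $C_z$. No extra edge has both ends on the same cycle. So an extra edge with no end in $Y$ joins $C_t\setminus J$ to $C_z\setminus J$ and contains $s$.
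\end{enumerate}
When $C$ is one of the two cycles, $d$ denotes its length and $d'$ the length of the other.

\begin{lemma}\label{atleast2}
If $j\le1$, then $\delta_x\ge2$.
\end{lemma}
\begin{proof}
Let $C$ be one of the two cycles, chosen to contain $s$ if possible. If $Y=\emptyset$, then $\xi\le d'-j$ by (E), so $\delta_x\ge d-2j\ge2$. By \eqref{inc} and (F), it remains to exclude the case that $Y=\{y\}$ and $G$ is the whole graph of $\lk(x)$.

In that case each unmarked $a\in C\setminus J$ has degree at least $4$ in $G$, and its only possible extra edge is $ay$. So $a$ has degree $4$, and $y$ is adjacent to $a$ and to both neighbors of $a$ on $C$. At most two vertices of $C$ are marked or in $J$, so $y$ is adjacent to all of $C$. By (F), $\lk(x)$ is the suspension of $C$ with $y$ as an apex. Then it cannot contain both $t$ and $z$.
\end{proof}

We say that $x$ is {\em dominant} if $s\notin W$ and $W\setminus\{x\}\subseteq J$. For a dominant $x$, equations \eqref{dz} and \eqref{dx} give
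\begin{equation}\label{Phi}
\Phi=\begin{cases}\ell+1-m+\sigma-\lambda&\text{if }s\notin J,\\ \ell-3+\sigma-\lambda&\text{if }s\in J.\end{cases}
\end{equation}

\begin{lemma}\label{dominant}
Let $x$ be dominant. Put $\eta=1$ if $s$ lies on exactly one of $C_t,C_z$, and $\eta=0$ otherwise. Then either $\lambda\le\max\{0,\ell-7+3\eta\}$, or one of the two cycles $C$ satisfies
\begin{equation}\label{loss}
\lambda\le d-k-3+4\eta .
\end{equation}
The inequality \eqref{loss} may be taken to be strict if $k=1$. The same holds if $k=2$, $d\ge5$, and either $s\notin K$ or $s\in L\setminus J$.
\end{lemma}
\begin{proof}
Let $E_t$ be the set of extra edges in $\lk(t)$, and let $E_z$ be the set of the remaining extra edges. Define the vertex sets $A=L\cap C_t$, $B=L\cap C_z$ and
$$P_t=(Y\cap N(t))\cup(\{s\}\cap C_t\setminus C_z),\qquad P_z=(Y\setminus N(t))\cup(\{s\}\cap C_z\setminus C_t).$$
Then $|P_t|+|P_z|=|Y|+\eta$. Since $x$ is dominant, (E) shows that no extra edge has an end in $W$. So an end that is a common neighbor of $t$ and $z$ lies in $L$.

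It follows that the edges of $E_t$ have their ends in $P_t\cup B$, and not both in $B$. They lie in the disc $\lk(x)-z$, whose boundary contains $B$. Similarly, the edges of $E_z$ have their ends in $P_z\cup A\cup(Y\cap L)$. They lie in the disc $\lk(z)-t$, and none has both ends on its boundary $L$, since $L$ is induced in $\lk(z)$ and lies in $\lk(t)$. Thus $E_t$ is empty if $P_t$ is, and $E_z$ is empty if $P_z$ is. Otherwise Lemma \ref{planar} gives, respectively,
$$|E_t|\le3|P_t|+|B|-3,\qquad |E_z|\le3|P_z|+|A|+|Y\cap L|-3.$$

If $P_t$ and $P_z$ are both empty, then $\lambda=0$. The sets $A$, $B$ and $Y\cap L$ can overlap only in $s\in J$, so their sizes add up to at most $\ell+1-\eta$. If $P_t$ and $P_z$ are both non-empty, we therefore get
$$\lambda\le(\ell+1-\eta)-6+4\eta-|P_t|-|P_z|\le\ell-7+3\eta.$$

Suppose that exactly one of them, call it $P$, is non-empty. Let $C=C_z$ if $P=P_t$, and $C=C_t$ if $P=P_z$; in the latter case $Y\cap L=\emptyset$. Then
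$$\lambda\le|L\cap C|-3+4\eta-|P|\le(d-k+1)-4+4\eta,$$
which is \eqref{loss}. Equality forces $P=\{y\}$ and $C\setminus W\subseteq L$, with $y$ joined by extra edges to all of $C\setminus W$. For $k=1$ this contradicts (F), as in Lemma \ref{atleast2}.

Assume equality under the stated conditions with $k=2$. Then $s\notin C$, so $C\setminus W$ contains four consecutive unmarked vertices $c_1,c_2,c_3,c_4$. The vertices $t,z,x,y$ span a $4$-cycle in each $\lk(c_i)$. We claim that each edge $c_ic_{i+1}$ lies in the links of all four of them. This is clear for $x$ and for the apex of $C$, and it holds for $y$ because $\lk(x)$ is flag. If $C=C_z$, it holds for $t$ because $\lk(z)$ is flag. If $C=C_t$, then the edges $yc_i$ belong to $E_z$, so $y\notin L$ and hence $y\ne s$. The claim then holds for $z$ because $\lk(y)$ is flag.

By (F), the links of $c_2$ and $c_3$ are octahedra, and their only common neighbors are $t,z,x,y$. So $c_2c_3$ lies in no missing triangle, contrary to Lemma \ref{reduced}$(iii)$.
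\end{proof}

\section{The case of one singularity}

In this section we assume $s\notin K$. Put $\psi=4k-f_1(\Lambda)$, so that $\Phi=\ell-3+\psi+\delta_x$.

\begin{lemma}\label{est}
Let $z\in R_+$ have $\ell\ge5$.
\begin{enumerate}[$(i)$]
\item If $x$ is dominant and $\sigma\ge10$, then $\Phi\ge\min\{\ell+11,18\}$.
\item If $\Lambda$ consists of two isolated vertices, then $\Phi\ge\ell+11$ for one of them.
\item Let $j\ge1$ and $C_t\ne C_z$. Then either $\delta_x=\sigma-3j+j'\ge1$, or $\delta_x\ge3$. If $j=1$ and $\delta_x=3$, then $Y$ is a single vertex, joined by extra edges to all $\sigma-2$ vertices of $(C_t\cup C_z)\setminus J$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Here $\Phi=\ell+1+\sigma-\lambda$, and we apply Lemma \ref{dominant} with $\eta=0$. The claim is clear if $\lambda\le0$ or $\lambda\le\ell-7$. Otherwise, if $k=1$, then $\lambda\le d-5$, and $d'\ge5$ by Lemma \ref{menger}$(i)$. If $k\ge2$, then $\lambda\le d-6$ and $d'\ge4$. In both cases $\sigma-\lambda\ge10$.

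$(ii)$ By Lemma \ref{menger}$(i)$ we can choose $x$ with $\sigma\ge\ell+3$. As $\delta_z=\ell+5$, we need $\delta_x=\sigma-\lambda\ge6$. Suppose first that no vertex of $Y$ lies in $N(t)\cap N(z)$. Apply Lemma \ref{planar} separately to the extra edges in $\lk(t)$ and to those in $\lk(z)$. This gives $\lambda\le(d_z-4)+(d_t-4)$, so $\delta_x\ge8$.

Otherwise, let $b$ be the number of vertices of $C_t\cup C_z$ that are ends of extra edges. These lie in $(N(t)\cap N(z))\setminus\{x\}$, a set of size $\ell+1$ that also meets $Y$. So $b\le\ell$. If $|Y|=1$, then $\xi\le b$. If $|Y|=2$, then $\xi\le b+5$, because by planarity the two vertices have at most two common neighbors on each cycle. If $|Y|\ge3$, then $\xi\le3|Y|+b$ by Lemma \ref{planar}. In each case $\lambda\le\ell-3$, so $\delta_x\ge6$.

$(iii)$ The complement of $(t\star C_t)\cup(z\star C_z)$ in $\lk(x)$ consists of $j-j'$ open discs. Each is bounded by an arc of $C_t$ and an arc of $C_z$, of total length $n\ge4$, that meet at two corners in $J$. By \eqref{dx}, a disc containing $r$ vertices of $Y$ and $\xi'$ extra edges contributes $n-3+4r-\xi'$ to $\delta_x$. If $r=0$, then $\xi'=0$. If $r\ge1$, then $\xi'\le3r+(n-2)-3$, because no extra edge ends at a corner. The contribution is then at least $r+2$. This proves the first claim. For $j=1$ there is just one disc, with $n=\sigma\ge8$, and the case of equality gives the second claim.
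\end{proof}

\begin{proposition}\label{one}
If $s\notin K$, then $e(K)\ge17$.
\end{proposition}
\begin{proof}
Suppose first that some $z\in R_+$ has $\ell\ge6$. It suffices to apply Lemma \ref{est}$(i)$ or $(ii)$, or to find $x$ with $\delta_x\ge14-\psi$. By (F), $\Lambda$ contains no $K_4$, and $\psi\ge k+7$ when $k\ge4$. This leaves the following cases.

\smallskip
\noindent\textbf{Case 1:} $\Lambda$ is a vertex, an edge or a triangle. Every $x\in W$ is dominant. By Lemma \ref{menger}, the sum of $\sigma$ over $W$ is at least $12$, $9+10$ or $13+15$, respectively. So some $x$ has $\sigma\ge10$.

\smallskip
\noindent\textbf{Case 2:} $\Lambda$ consists of two isolated vertices. This is Lemma \ref{est}$(ii)$.

\smallskip
\noindent\textbf{Case 3:} $\Lambda$ is a path on three vertices, so $\psi=10$. An end $x$ of the path has $\delta_x\ge3$. We are done unless $\ell=6$ and $\delta_x=3$ for both ends. In that case Lemma \ref{est}$(iii)$ and (E) give $\sigma-1$ common neighbors of $t$ and $z$ outside $J\cup\{x\}$. There are only $7$ such vertices, so $d_z=4$ for both ends. By Lemma \ref{menger}$(ii)$, the middle vertex has $d_z\ge6$. It is dominant and has $\sigma\ge10$.

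\smallskip
\noindent\textbf{Case 4:} $\psi=11$. Then $\Lambda$ is an edge together with an isolated vertex, or $K_4$ minus an edge. Choose $x$ with $(j,j')=(1,0)$ or $(2,1)$, respectively. Lemma \ref{est}$(iii)$ gives $\delta_x\ge3$.

\smallskip
\noindent\textbf{Case 5:} $\psi=12$. If $\Lambda$ consists of three isolated vertices, use Lemma \ref{atleast2}. If it has four vertices and four edges, choose $x$ with $1\le j\le2$. Otherwise $\Lambda$ is the cone over a $4$-cycle. Some vertex $x$ of this cycle has $d_z\ge5$, since otherwise $W$ would have only one outside neighbor in $\lk(z)$. For this $x$ we have $(j,j')=(3,2)$. In both situations $\sigma-3j+j'\ge2$, so $\delta_x\ge2$ by Lemma \ref{est}$(iii)$.

\smallskip
\noindent\textbf{Case 6:} $\psi\ge13$. Choose $x$ with a neighbor in $\lk(z)$ outside $W$. Then $C_t\ne C_z$, and $\delta_x\ge1$ by Lemma \ref{atleast2} or Lemma \ref{est}$(iii)$.

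\smallskip
Now suppose that no $z$ has $\ell\ge6$. Then every component of $\lk(t)$ is the $6$-vertex $\mathbb{RP}^2$, whose graph is complete. So $W$ avoids the component of $z$, and $\lk(t)$ has at least $12$ vertices. If $k\ge3$ for all $z$, then at least $18$ edges outside $\st(t)$ have both ends in $\st(t)$, and $e(K)\ge18$ by Lemma \ref{count}. Otherwise take $z$ with $k\le2$. We have $\ell=d_t=5$, and Lemmas \ref{menger} and \ref{est} give an $x$ with $\Phi\ge16$.

Choose vertices $v,a\notin W$ that are non-adjacent on the pentagon $C_t$. Then $v,a\notin\st(z)$, $va\in\lk(t)$ and $va\notin\lk(x)$. We claim that adding $\st(v)$ to $H'=\st(t)\cup\st(z)\cup\st(x)$ raises $\varphi$, which finishes the proof. If it does not, then by \eqref{inc} and (F) all edges of $\st(v)$ lie in $H'$. Let $y$ be a neighbor of $a$ in $\lk(v)$ outside $t\star\lk(tv)$. The edge $vy$ can only lie in $\st(x)$, so $y\in\lk(vx)$. The edge $ay$ is not in $\st(z)$, and by Lemma \ref{reduced}$(iv)$ it is not in $\st(t)$. So $ay\in\lk(x)$, and Lemma \ref{reduced}$(iv)$ gives $a\in\lk(vx)$, a contradiction.
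\end{proof}

\section{The case of two singularities}\label{two}

We now assume $s\in K$. In one situation we use the star of $s$ in place of the star of $x$.

\begin{lemma}\label{suture}
If a vertex $z$ on a suture has $\ell\ge6$ and $k\ge3$, then $e(K)\ge12$.
\end{lemma}
\begin{proof}
Let $H\supseteq\st(t)$ be a subcomplex, and let $R$ be a component of $R_-$ that meets $H$. The graph of $H\cap R$ contains $\partial R$ and divides $R$ into open regions. A region $Q$ with $n$ interior vertices and boundary length $l(Q)$ has $3n+l(Q)-3\chi(Q)$ interior edges. So adding $s\star R$ to $H$ raises $\varphi$ by
\begin{equation}\label{cone}
\#\{\text{vertices }v\in H\cap R: sv\notin H\}+\sum_Q\big(l(Q)-3\chi(Q)\big).
\end{equation}
Each summand is non-negative, as $R$ is not a sphere.

Let $R'$ be the union of the components of $R_-$ that meet $N(t)$. Let $\nu=|N(t)\cap N(s)|$, and put $H=\st(t)\cup(s\star R')$. By Lemma \ref{reduced}$(iv)$, each suture is a component of the graph of $\st(t)\cap R_-$. The region next to it is not a disc, by Lemma \ref{reduced}$(i)$, so this region contributes at least $l(Q)$. Thus \eqref{cone} gives $\varphi(H)-\varphi(\st(t))\ge\nu$.

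Now add $\st(z)$ to $H$, and let $Y$ be as in \eqref{inc}. The complement of the stars of $t$ and $s$ in $\lk(z)$ is a polygon. Its boundary vertices are the two neighbors of $z$ on the suture, $p=\ell-3\ge3$ further vertices of $L$, and $q=d(sz)-3$ further vertices of $\lk(sz)$. Suppose that $\alpha$ of the $p$ vertices lie in $N(s)$ and that $\beta$ of the $q$ vertices lie in $N(t)$. Then
$$k=\beta+|Y\cap N(t)|,\qquad \nu\ge3+\alpha+\beta+|Y\cap N(t)\cap R'|.$$
If $\xi'$ is the number of old edges inside the polygon, then \eqref{inc} gives
$$T:=\varphi(H\cup\st(z))-\varphi(\st(t))\ge\nu+p+q-1+4|Y|-\xi'.$$
By Lemma \ref{reduced}$(iv)$, each of these $\xi'$ edges has one end in $Y$, and its other end is in $Y$ or among the $\alpha+\beta$ vertices.

If $Y=\emptyset$, then $q\ge\beta=k\ge3$ and $T\ge11+\alpha$. If $Y\ne\emptyset$, put $\alpha'=\alpha$ when $Y$ meets $R'$, and $\alpha'=0$ otherwise. Lemma \ref{planar} gives $\xi'\le3|Y|+\alpha'+\beta-3$. Since $q+|Y|\ge k+|Y\setminus N(t)|$ and $Y\setminus N(t)\subseteq R'$, we obtain
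$$T\ge11+|Y\cap R'|+\alpha-\alpha'.$$

So $T\ge11$ in all cases, and $T\ge12$ unless $\alpha=0$ and $Y\cap R'=\emptyset$. In this last case take a missing triangle $szy$, which exists by Lemma \ref{reduced}$(iii)$. The vertex $y$ lies in a component $R$ of $R_-$ outside $R'$, and $sy\notin H\cup\st(z)$. By \eqref{cone}, adding $s\star R$ raises $\varphi$ by at least $1$. Lemma \ref{count} completes the proof.
\end{proof}

\begin{proposition}\label{twoprop}
If $s\in K$, then $e(K)\ge12$.
\end{proposition}
\begin{proof}
If possible, choose $z\in R_+$ with $\ell\ge6$. Otherwise all $z\in R_+$ have $\ell=5$, and we look for one with $s\notin W$ and $k\le2$.

Suppose that there is no such vertex. Each $z$ then has either three unmarked vertices in $W$, or $s$ and an unmarked vertex in $W$. So at least $\frac32f_0(R_+)$ edges outside $\st(t)$ have both ends in $\st(t)$. Some $z$ has $s\notin W$: take a vertex on a suture, or any vertex of $R_+$ if $ts\notin K$. Counting $z$, $L\setminus\{s\}$ and $W$ gives $f_0(R_+)\ge8$, and hence $e(K)\ge12$.

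We may therefore assume that either $\ell\ge6$, or else $\ell=5$, $s\notin W$, $k\le2$ and $d_t=5$ for all $x\in W$.

\smallskip
\noindent\textbf{Case 1:} $k\ge3$. If $s\in L$, apply Lemma \ref{suture}. Otherwise $\Lambda$ is a planar graph on $k$ vertices, and $\delta_z\ge\ell+3+k\ge12$.

\smallskip
\noindent\textbf{Case 2:} $k\le2$ and the vertices of $W$ are dominant. This includes $k=1$. By Lemma \ref{menger} we can choose $x$ with $d_z\ge5$. Then
$$\sigma\ge9,\qquad \ell+\sigma\ge15,\qquad \ell+d_t\ge10,\qquad \ell+d_z\ge10.$$
We combine \eqref{Phi} with Lemma \ref{dominant}.

Let $s\in J$, so that $\eta=0$. Then $\lambda\le0$, $\lambda\le\ell-7$ or $\lambda\le d-5$. Accordingly, $\Phi$ is at least $\ell+\sigma-3$, $\sigma+4$ or $\ell+d'+2$, and each of these is at least $12$.

Let $s\notin J$, so that $m\le k-1$. If $\lambda\le\ell-4$, then $\Phi\ge\sigma+4>12$. Otherwise \eqref{loss} gives $\Phi\ge\ell+d'+k-m\ge11$, and we gain $1$ whenever \eqref{loss} is strict. This settles $k=1$, and also $k=2$ with $m=0$. If $k=2$ and $m=1$, then $s\in L\setminus J$, so \eqref{loss} is strict unless $d=4$. If $d=4$, then $C=C_t$, $\ell\ge6$ and $d'\ge5$, so again $\Phi\ge12$.

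\smallskip
\noindent\textbf{Case 3:} $k=2$ and no vertex is dominant. Every unmarked $x\in W$ has $j\le1$, so by Lemma \ref{atleast2} we are done if $\delta_z\ge10$. This holds if $s\in W$, because then $\ell\ge6$.

Otherwise the two vertices of $W$ are unmarked and non-adjacent in $\Lambda$, and $\delta_z=\ell+5-m\ge\ell+3$. We are left with $\ell=5$, $m\ge1$ and with $\ell=6$, $m=2$. In both situations there is an $x$ with $J=\{s\}$ and $\sigma\ge9$; in the second this follows from Lemma \ref{menger}$(i)$. Every extra edge has an end in $Y$. Its ends on $C_t\cup C_z$ lie in $(N(t)\cap N(z))\setminus\{x\}$, a set of size $\ell+1$. If $|Y|=1$, then $\xi\le\ell+1$. If $|Y|\ge2$, apply Lemma \ref{planar} to the disc between $C_t$ and $C_z$, on whose boundary $s$ appears twice. This gives $\xi\le3|Y|+\ell-1$. So $\lambda\le\ell-3$ in all cases, including $Y=\emptyset$. Hence $\delta_x\ge\sigma-\ell$ and $\Phi\ge\sigma+3\ge12$.
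\end{proof}

Propositions \ref{one} and \ref{twoprop} contradict the choice of $K$. This proves Theorem \ref{core}.

\section{Sharpness and the proof of the main theorem}

Call a normal $3$-pseudomanifold {\em obtainable} if it arises from boundary complexes of $4$-simplices and one-vertex suspensions of surfaces by connected sums, handle additions, vertex foldings, edge foldings and moves that preserve the PL type.

\begin{remark}\label{sharp1}{\rm
Suspensions of connected surfaces are simply connected. Foldings do not change the fundamental group, connected sums give free products, and a handle addition adds a free factor $\mathbb Z$. So the fundamental group of an obtainable complex is free, and its rank is the number of handle additions used.

Now take the connected sum of a triangulation of $\mathbb{RP}^3$ with $g_2=17$ and a vertex folding of a stacked sphere. It has one singular vertex $t$, with $g_2(\lk(t))=6$, and it has $g_2=6+17$. Its fundamental group is $\mathbb Z/2$, so it is not obtainable.}
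\end{remark}

\begin{lemma}\label{obstruct}
Suppose that the exterior $M$ of a normal $3$-pseudomanifold $K$ is irreducible, that $\partial M$ is a non-empty union of $\pi_1$-injective tori, and that $M\not\cong\mathbb T^2\times[-1,1]$. Then $K$ is not obtainable.
\end{lemma}
\begin{proof}
Consider the first complex in a construction of $K$ that is homeomorphic to $K$. It is not one of the building blocks, so it results from identifying two facets. The boundary of the deleted facet $\tau$ meets the links of its four vertices in four $3$-cycles.

An edge folding creates non-orientable links, so it is excluded. After a vertex folding, one of the four cycles is non-separating, and the other three separate and hence bound discs in their links. The first cycle is then null-homotopic in $M$, which is impossible. In the remaining cases all four cycles bound discs. So $\partial\tau$ can be pushed off the singular vertices to a sphere in $M$, and this sphere bounds a ball. The operation is therefore a connected sum in which one summand is already homeomorphic to $K$, a contradiction.
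\end{proof}

Both remaining examples use the following construction. Let $uv$ be an edge whose link consists of two cycles, and delete one facet $uvab$ and one facet $uva'b'$, with $ab$ and $a'b'$ on different cycles. Take a triangulated strip $P$ with ends $ab$ and $a'b'$. We require that its other vertices are new, that it has no interior vertex, and that no edge joins the two ends. Add $u\star P$, $v\star P$ and the join of $uv$ with the two sides of $P$. This {\em band insertion} makes $\lk(uv)$ connected and raises $g_2$ by $3$.

\begin{remark}\label{sharp2}{\rm
Let $N$ be the complex on the vertex set $\mathbb Z/8$ with the twelve facets
$$\{i-1,i,i+1,i+4\},\qquad\{i,i+1,i+4,i+5\}.$$
The link of $0$ is the disc with triangles $147$, $145$, $345$, $347$, $125$, $367$, so $N$ is a $3$-manifold. Its boundary is the union of the annulus $R_-$ with triangles $\{i-1,i,i+1\}$ and the annulus $R_+$ with triangles $\{i-1,i+1,i+4\}$. These meet in the cycles $0246$ and $1357$.

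The facets of the first kind collapse onto the cyclic chain formed by the four facets of the second kind. So $N$ is a regular neighborhood of a circle, around which the cycle $0246$ winds twice. This cycle is two-sided and non-separating in $\partial N$, which rules out a solid Klein bottle. Hence $N$ is a solid torus.

The complex
$$N\cup(t\star R_+)\cup(s\star R_-)\cup(ts\star\partial R_+)$$
has $10$ vertices and $45$ edges, so it has $g_2=15$. Insert a band at $ts$, compatibly with an orientation. We get a normal $3$-pseudomanifold with exactly two singularities, both tori, and with $g_2=18=6+12$. Its exterior is a solid torus with a thickened annulus attached along two parallel curves of winding number two. This is a Seifert fibered space over an annulus with one exceptional fiber of order two. By Lemma \ref{obstruct}, the complex is not obtainable.}
\end{remark}

\begin{remark}\label{sharp3}{\rm
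The join of $\partial(uvw)$ with two disjoint $3$-cycles has $9$ vertices and $27$ edges, so it has $g_2=1$. Insert bands at $uv$, $vw$ and $wu$, compatibly with an orientation. We get a normal $3$-pseudomanifold with exactly three singularities, all tori, and with $g_2=10=6+4$. Its exterior consists of two solid tori joined by three thickened annuli along longitudes, so it is the product of a pair of pants and a circle. By Lemma \ref{obstruct}, the complex is not obtainable.}
\end{remark}

\noindent{\em Proof of Theorem} \ref{main}.
Mark as $t$ a singular vertex whose link has the largest $g_2$, and mark as $s$ the other singular vertex, if there is one. Then $e(K)\le g_2(K)-g_2(\lk(v))$, so $K$ is standard by Theorem \ref{core}. Capping the suture, if there is one, shows that the exterior $M$ is standard with a closed surface $F$. In case $(a)$ we have $F=\emptyset$.

Follow the construction of $M$, with each boundary component coned off at every stage. The initial pieces become $3$-spheres and suspensions of surfaces. After enough edge subdivisions, a tubing is realized by a connected sum or a handle addition. A $1$-handle is realized by identifying two facets at the relevant cone points, which is a connected sum, a vertex folding or a handle addition. We reach a complex that is PL homeomorphic to $K$. Proposition \ref{alex} turns it into $K$ by edge expansions and edge contractions.

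By Remark \ref{sharp1}, the number of handle additions is $b_1(K)$. By Proposition \ref{mn}, this is at most $1$, and it is $0$ if $e(K)\le9$. The sharpness statements follow from Remarks \ref{sharp1}, \ref{sharp2} and \ref{sharp3}. \hfill$\Box$

\medskip

\noindent{\em Proof of Corollary} \ref{top}.
Consider the construction of $M$ after all $1$-handles are attached and before any tubing is made. In case $(a)$ we have one handlebody and some $3$-spheres, and the tubings add $b_1(K)$ bundle summands.

In case $(b)$ we have, besides $3$-spheres, either a product with $1$-handles on its two sides, or two handlebodies. The connected sum of two handlebodies has the required form with $F=\mathbb S^2$. Each bundle summand added by the tubings amounts to a further spherical component of $F$, joined to the rest by one $1$-handle on each side. In the end $F$ has $b_1(K)+1$ components. In both cases Proposition \ref{mn} gives the stated bounds. \hfill$\Box$

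\begin{thebibliography}{99}
\small

\bibitem{Alex} J. W. Alexander, The combinatorial theory of complexes, {\em Ann. of Math.} {\bf 31} (1930), 292--320.

\bibitem{BG} B. Basak and R. K. Gupta, A characterization of normal $3$-pseudomanifolds with $g_2\le4$, arXiv:2202.06638.

\bibitem{BGS} B. Basak, R. K. Gupta and S. Sarkar, A characterization of normal 3-pseudomanifolds with at most two singularities, arXiv:2104.03751.

\bibitem{BGS4} B. Basak, R. K. Gupta and S. Sarkar, A characterization of $g_2$-minimal normal 3-pseudomanifolds with at most four singularities, arXiv:2202.06582.

\bibitem{BS} B. Basak and E. Swartz, Three-dimensional normal pseudomanifolds with relatively few edges, {\em Adv. Math.} {\bf 365} (2020), 107035.

\bibitem{Fog} A. Fogelsanger, {\em The generic rigidity of minimal cycles}, Ph.D. thesis, Cornell University, 1988.

\bibitem{Gabai} D. Gabai, Foliations and the topology of 3-manifolds, {\em J. Differential Geom.} {\bf 18} (1983), 445--503.

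\bibitem{Kalai} G. Kalai, Rigidity and the lower bound theorem I, {\em Invent. Math.} {\bf 88} (1987), 125--151.

\bibitem{LSS} F. H. Lutz, T. Sulanke and E. Swartz, $f$-vectors of 3-manifolds, {\em Electron. J. Combin.} {\bf 16}(2) (2009), R13.

\bibitem{MN} S. Murai and I. Novik, Face numbers of manifolds with boundary, {\em Int. Math. Res. Not.} (2017); arXiv:1509.05115.

\bibitem{NN} E. Nevo and E. Novinsky, A characterization of simplicial polytopes with $g_2=1$, {\em J. Combin. Theory Ser. A} {\bf 118} (2011), 387--395.

\bibitem{Walkup} D. W. Walkup, The lower bound conjecture for 3- and 4-manifolds, {\em Acta Math.} {\bf 125} (1970), 75--107.

\bibitem{Zheng} H. Zheng, A characterization of homology manifolds with $g_2\le2$, {\em J. Combin. Theory Ser. A} {\bf 153} (2018), 31--45.

\end{thebibliography}

\end{document}
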